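\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lqgr}{\text{-}\mathsf{qgr}}
\newcommand{\lQGr}{\text{-}\mathsf{Qgr}}
\newcommand{\lmod}{\text{-}\mathsf{mod}}
\newcommand{\lMod}{\text{-}\mathsf{Mod}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EXT}{\mathcal{EXT}}
\DeclareMathOperator{\SExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
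\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Char}{\mathbf{Char}}
\DeclareMathOperator{\chdim}{chdim}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.9\linewidth}{#1}}\end{center}}

\begin{document}

\title{A short proof of the Gordon--Stafford theorem on $\Z$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Z$-algebra, Auslander condition, characteristic variety, pure filtration, elementary modification.}

\begin{abstract}
Gordon and Stafford proved that suitable filtered $\Z$-algebras have a double Ext spectral sequence and satisfy an Auslander condition, and deduced that their irreducible representations have equidimensional characteristic varieties. We give a short proof of these results, for all directed algebras satisfying their hypotheses. Equidimensionality is obtained with no homological algebra, by modifying a good filtration until its associated graded module is pure. It needs only one of their four hypotheses.
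\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
We work over an arbitrary field $\Bbbk$, and $\otimes$ means $\otimes_\Bbbk$. By a \emph{$\Z$-algebra} we mean an algebra $S=\bigoplus_{\nu\geq\mu\geq0}S_{\nu,\mu}$ whose components multiply like the entries of a matrix, with each $S_{\mu,\mu}$ unital and each $S_{\nu,\mu}$ a unital bimodule. A commutative graded ring $R$ gives an example $\Delta(R)$, with $\Delta(R)_{\nu,\mu}=R_{\nu-\mu}$. A filtered $\Z$-algebra with $\gr S\cong\Delta(R)$ is a quantization of $X=\Proj R$. This is how rational Cherednik algebras are related to Hilbert schemes in \cite{GS1}.

Let $S\lqgr$ be the category of noetherian graded left $S$-modules modulo bounded ones. Through a good filtration, an object $\MM\in S\lqgr$ determines a coherent sheaf on $X$, whose support is the \emph{characteristic variety} $\Char\MM$.

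\subsection{}\label{hyp}
An index $\lambda$ is \emph{good} for $S$ if $S_{\lambda,\lambda}$ is noetherian and, whenever $\nu\geq\mu\geq\lambda$, the bimodule $S_{\mu,\lambda}$ gives a Morita equivalence and multiplication $S_{\nu,\mu}\otimes_{S_{\mu,\mu}}S_{\mu,\lambda}\to S_{\nu,\lambda}$ is bijective. There is then an equivalence $\Phi:S_{\lambda,\lambda}\lmod\to S\lqgr$; see \ref{morita}. For $\N$-filtered $\Z$-algebras $S$ and $T$ with $S_{0,0}=T_{0,0}^{\mathrm{op}}$, Gordon and Stafford \cite{GS} impose four conditions.
\begin{itemize}
\item[(H1)] $S$ has a good index $\lambda$.
\item[(H2)] $\gr S\cong\Delta(R)$ for a finitely generated commutative graded domain $R$ in which $R_\alpha R_\beta=R_{\alpha+\beta}$ for all $\alpha,\beta\geq0$.
\item[(H3)] $T$ satisfies (H1) and (H2) with the same $\lambda$ and $R$. For $\mu,\gamma\geq\lambda$ the tensor product filtration has $\gr(S_{\mu,0}\otimes_{S_{0,0}}T_{\gamma,0})=R_{\mu+\gamma}$.
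\item[(H4)] $X$ is Gorenstein, and $X\to\Spec R_0$ is birational with normal target.
\end{itemize}
As in \cite{GS}, the identification in (H3) is the natural one, under which $\gr S$ and $\gr T$ act by multiplication in $R$.

\subsection{}\label{main}
Our purpose is to prove the following result, which is \cite[Theorem~1.5]{GS}. The object $\XX$ and the functors $\EXT$ are defined in \ref{ext}.

\begin{theorem}[Gordon--Stafford]
Let $S$ and $T$ satisfy {\rm(H1--H4)}.
\begin{enumerate}
\item There is an object $\XX\in(S\otimes T)\lqgr$ such that every $\MM\in S\lqgr$ has a convergent spectral sequence
\[
E_2^{p,q}=\EXT^p_T(\EXT^q_S(\MM,\XX),\XX)\ \Longrightarrow\ \mathbb H^{p-q},
\]
where $\mathbb H^0=\MM$ and $\mathbb H^i=0$ for $i\neq0$.
\item Every subobject $\NN\subseteq\EXT^q_S(\MM,\XX)$ has $\EXT^p_T(\NN,\XX)=0$ for $p<q$.
\item If $\MM\in S\lqgr$ is irreducible, then $\Char\MM$ is equidimensional.
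\end{enumerate}
\end{theorem}

We prove it in the generality of \cite[Theorems~7.5 and~8.3]{GS}: the algebras may be multigraded, and in (3) it suffices that all nonzero subobjects of $\MM$ have characteristic varieties of the same dimension. We also use fewer hypotheses. Normality and birationality are never needed, and part (3) needs only (H2).

\subsection{}
In \cite{GS}, part (3) rests on everything that precedes it. Following Gabber's method \cite{Le}, a component of $\Char\MM$ is tracked through two applications of $\EXT$, using the spectral sequence of a filtered complex. It is then controlled by (1), (2) and a purity theorem for double Ext modules.

We use none of this. Given a good filtration on a module, we lower by one the degree of every element whose symbol has support of less than maximal dimension, and we repeat. Noether normalization shows that the top-dimensional parts of the resulting graded modules stabilize. The union of the filtrations is then a good filtration with pure associated graded module.

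For (1) and (2) we compare Ext groups with their commutative counterparts, as \cite{GS} does. Since (3) no longer depends on this comparison, an elementary subquotient estimate is enough. We take resolutions before passing to the quotient category, so that no theory of filtrations in that category is required.

\subsection{}
Several of the ideas are borrowed. The modification of filtrations is a form of Langton's elementary modification \cite{La}, and the use of a reflexive hull to stop the process follows the proof of \cite[Theorem~2.B.1]{HL}. Simpson \cite{Si} applied the same operation to filtrations on bundles with connection in order to achieve semistability, and Langer \cite{Lg} related the two constructions. For unital algebras, good filtrations with pure associated graded module go back to Gabber; see Bj\"ork and Ekstr\"om \cite{BE}, and Yekutieli and Zhang \cite[Section~6]{YZ}. Those treatments use the Auslander condition, for the ring or for a dualizing complex.

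On the homological side, the equivalence $\Phi$ comes from \cite[Section~5]{GS1} and \cite{Bo}, and $\XX$ comes from \cite{GS}. Proposition~\ref{compare} and Lemma~\ref{bidual} correspond to \cite[Corollary~5.10 and Theorem~7.4]{GS}. The unital versions of that proposition and of the double complex in Section~\ref{sect-spectral} are classical; see \cite[Chapter~2]{Bj} and \cite{Is}. We prove everything that we need from the works named in this subsection.

\subsection{Outline of the paper.}
Section~\ref{sect-directed} collects the definitions. Section~\ref{sect-dual} describes $\EXT$ in terms of a single bimodule, and Section~\ref{sect-spectral} deduces parts (1) and (2) of Theorem~\ref{main}. Part (3) is proved in Section~\ref{sect-equi}, which depends only on Section~\ref{sect-directed}.

\section{Directed algebras and filtrations.}\label{sect-directed}

\subsection{}\label{directed}
Let $\Lambda$ be a submonoid of $\Z^n$ that generates $\Z^n$ and has $\Lambda\cap-\Lambda=\{0\}$. Write $\nu\geq\mu$ when $\nu-\mu\in\Lambda$. This order is directed, and ``for $\nu\gg0$'' means ``for all $\nu$ above some $\nu_0$''. A \emph{directed algebra} is defined like a $\Z$-algebra, with indices in $\Lambda$ instead of $\N$. The definitions of \ref{hyp} carry over, with $R$ graded by $\Lambda$.

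\standing{From now on $S$ is an $\N$-filtered directed algebra satisfying (H2).}

An $S$-module always means a graded left module $M=\bigoplus_{\mu\in\Lambda}M_\mu$ with unital components. Examples are the columns $S_{*,\mu}=\bigoplus_\nu S_{\nu,\mu}$. We call $M$ \emph{torsion} if each $m\in M_\mu$ is killed by $S_{\nu,\mu}$ for $\nu\gg0$. For finitely generated $M$ this says that $M_\nu=0$ for $\nu\gg0$. Let $S\lQGr$ be the category of modules modulo torsion modules, $\pi$ the quotient functor, and $S\lqgr$ the image of the finitely generated modules. Note that $\pi M=\pi M_{\geq\mu}$ for every $\mu$.

\subsection{}\label{cone}
If some $R_\alpha$ is zero, then every module is torsion and there is nothing to prove. We therefore assume that $R_\alpha\neq0$ for all $\alpha\in\Lambda$. Then $\Lambda$ has a finite set of generators $\alpha_1,\dots,\alpha_r$, and the multiples of $\eta=\sum\alpha_i$ are cofinal in $\Lambda$.

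By (H2), $R_\eta$ is spanned by products $f=f_1\cdots f_r$ with $0\neq f_i\in R_{\alpha_i}$. The schemes $\Spec R[f^{-1}]_0$ form an open cover of $X=\Proj R$. Each $R[f^{-1}]$ has a unit in every degree, so it is a Laurent polynomial ring in $n$ variables over $R[f^{-1}]_0$. Thus
\[
U=\Spec R\smallsetminus\mathcal V(R_\eta)\ \longrightarrow\ X
\]
is locally a product with an $n$-dimensional torus. A finitely generated $\Z^n$-graded $R$-module $V$ defines a coherent sheaf $\widetilde V$ on $X$ that pulls back to $V|_U$. This sheaf is zero precisely when a power of $R_\eta$ kills $V$, that is, when $V$ is torsion. The components of $\Supp\widetilde V$ correspond to those components of $\Supp V$ that meet $U$, and their dimensions are smaller by $n$.

\subsection{}\label{filt}
Filtrations on an $S$-module $M$ are increasing, exhaustive, indexed by $\Z$, and compatible with the grading of $M$ and the filtration of $S$. Thus $\gr M$ is a graded $R$-module. A filtration is \emph{good} if it is bounded below on each $M_\mu$ and $\gr M$ is finitely generated. Lifting generators shows that this is equivalent to having $F_kM=\sum_j(F_{k-k_j}S)\,m_j$ for finitely many homogeneous $m_j\in M$ and integers $k_j$. As $R$ is noetherian, good filtrations induce good filtrations on subquotients. In particular, finitely generated modules are noetherian.

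Suppose that two filtrations of $M$ satisfy $F_k\subseteq F'_k\subseteq F_{k+1}$ for all $k$. With $N=\bigoplus F'_k/F_k$ and $G=\bigoplus F_k/F'_{k-1}$, we have exact sequences of $R$-modules
\begin{equation}\label{swap}
0\to N\to\gr_FM\to G\to0,\qquad 0\to G\to\gr_{F'}M\to N\to0.
\end{equation}
Hence $\gr_FM$ and $\gr_{F'}M$ have the same support. Up to a shift, any two good filtrations $F$ and $F''$ are joined by finitely many such steps, through the filtrations $(F_k+F''_{k+j})_k$ for $j\in\Z$. So the following do not depend on the good filtration:
\[
\dim M=\dim\Supp(\gr M),\qquad \Char\pi M=\Supp\widetilde{\gr M},\qquad \chdim\pi M=\dim\Char\pi M.
\]
The last two depend only on $\pi M$, and $\Char\pi M$ is empty only if $\pi M=0$. The empty set has dimension $-\infty$.

\section{Dualising.}\label{sect-dual}

\standing{In this section $S$ and $T$ satisfy (H1--H3). Put $A=S_{\lambda,\lambda}$ and $B=T_{\lambda,\lambda}$. Since $\pi M=\pi M_{\geq\lambda}$, we keep only the indices $\geq\lambda$ in $S$, $T$ and their modules.}

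\subsection{}\label{morita}
By (H1), the components of an $S$-module can be written canonically as $M_\mu=S_{\mu,\lambda}\otimes_AN_\mu$ for $A$-modules $N_\mu$. The action $S_{\nu,\mu}\otimes_{S_{\mu,\mu}}M_\mu\to M_\nu$ then amounts to an $A$-linear map $N_\mu\to N_\nu$. So \emph{$S$-modules are the same as direct systems of $A$-modules}. The map $N_\mu\to N_\nu$ is onto if and only if $S_{\nu,\mu}M_\mu=M_\nu$, and its kernel corresponds to $\{m\in M_\mu:S_{\nu,\mu}m=0\}$. Call $M$ \emph{constant} if all these maps are bijective.

The functor $M\mapsto\varinjlim N_\mu$ is exact and kills exactly the torsion modules. Its right adjoint sends $N$ to the constant module $S_{*,\lambda}\otimes_AN$ and is fully faithful. An exact functor with a fully faithful right adjoint is a quotient functor \cite[Chapitre~III, \S2]{Ga}. We obtain an equivalence $S\lQGr\simeq A\lMod$, with inverse $\Phi(N)=\pi(S_{*,\lambda}\otimes_AN)$, and
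\begin{equation}\label{adjoint}
\Hom_{S\lQGr}(\pi M,\pi C)=\Hom_S(M,C)\qquad\text{whenever $C$ is constant.}
\end{equation}
The column $S_{*,\mu}$ has as its limit the bimodule inverse to $S_{\mu,\lambda}$, which is a finitely generated projective $A$-module. Hence $\pi S_{*,\mu}$ is projective, and $S\lqgr$ corresponds to $A\lmod$.

\subsection{}\label{ext}
Define an $S\otimes T$-module $Z$ and an $A\otimes B$-module $W$ by
\[
Z=\bigoplus_{\mu,\gamma\geq\lambda}Z_{\mu,\gamma},\qquad Z_{\mu,\gamma}=S_{\mu,0}\otimes_{S_{0,0}}T_{\gamma,0},\qquad W=Z_{\lambda,\lambda}.
\]
We use only that $Z$ is $\N$-filtered with $\gr Z_{\mu,\gamma}=R_{\mu+\gamma}$, so everything below is symmetric in $S$ and $T$.

Each $S$-module $Z_{*,\gamma}$ is constant. Indeed, its transition maps are onto because $R_{\nu-\mu}R_{\mu+\gamma}=R_{\nu+\gamma}$, and injective because $R$ is a domain. Likewise each $T$-module $Z_{\mu,*}$ is constant. Thus $Z$ is generated by $W$, which is finitely generated over $A$ since $R_{2\lambda}$ is finitely generated over $R_0$. As $R\otimes R$ is noetherian, $Z$ is noetherian, and we set $\XX=\pi Z\in(S\otimes T)\lqgr$.

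Being constant over $S\otimes T$, the module $Z$ is the image of $\XX$ under the right adjoint of $\pi$. The definition of $\EXT$ in \cite[Section~3]{GS} therefore reads
\[
\EXT^i_S(\pi M,\XX)=\pi E^i(M),\qquad\text{where}\quad E^i(M)=\bigoplus_{\gamma\geq\lambda}\Ext^i_{S\lQGr}(\pi M,\pi Z_{*,\gamma})
\]
and $T$ acts through $Z$. Now $\pi Z_{*,\gamma}$ corresponds to the $A$-module $Z_{\lambda,\gamma}=T_{\gamma,\lambda}\otimes_BW$, and $T_{\gamma,\lambda}$ is finitely generated projective over $B$. So if $\pi M=\Phi(N)$, then
\begin{equation}\label{unital}
E^i(M)=T_{*,\lambda}\otimes_B\Ext^i_A(N,W).
\end{equation}
In other words, the equivalences of \ref{morita} turn $\EXT^i_S(-,\XX)$ into $\Ext^i_A(-,W)$.

\subsection{}\label{compare}
Write $\Hom_S(M,Z)=\bigoplus_\gamma\Hom_S(M,Z_{*,\gamma})$. This equals $E^0(M)$ by \eqref{adjoint}. When $M$ has a good filtration, let $F_k\Hom_S(M,Z)$ consist of the maps that raise filtration degree by at most $k$. By this definition, the natural map
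\begin{equation}\label{symbol}
\gr\Hom_S(M,Z)\longrightarrow\Hom_R(\gr M,R)
\end{equation}
is injective.

\begin{proposition}
Let $M$ have a good filtration. Then each $E^i(M)$ has a good filtration such that $\gr E^i(M)$ is a subquotient of $\Ext^i_R(\gr M,R)$. For $i=0$ it is the filtration just defined.
\end{proposition}

\begin{proof}
Lift homogeneous generators of $\gr M$ to $M$. This gives a finite direct sum $P_0$ of columns, with shifted filtrations, and a map $P_0\to M$ that sends each $F_kP_0$ onto $F_kM$. Its kernel has associated graded module $\Ker(\gr P_0\to\gr M)$. Repeating, we obtain a resolution $P_\bullet\to M$ such that $\gr P_\bullet\to\gr M$ is a free resolution over $R$. By \ref{morita}, $\pi P_\bullet$ is a projective resolution of $\pi M$, and $E^i(M)$ is the $i$th cohomology of the complex $(C^\bullet,\partial)=\Hom_S(P_\bullet,Z)$.

We have $\Hom_S(S_{*,\mu},Z)=Z_{\mu,*}$, whose associated graded module is
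\[
\bigoplus_{\gamma\geq\lambda}R_{\mu+\gamma}=\Hom_R(\gr S_{*,\mu},R)_{\geq\lambda}.
\]
The differentials are matrices over $S$, and they act on $\gr C^\bullet$ through their symbols. So each $C^i$ has a good filtration, and $\gr C^\bullet=\Hom_R(\gr P_\bullet,R)_{\geq\lambda}$. For the induced filtrations,
\[
\im(\gr\partial)\ \subseteq\ \gr(\im\partial)\ \subseteq\ \gr(\Ker\partial)\ \subseteq\ \Ker(\gr\partial).
\]
In degree $i$, the inner terms have quotient $\gr E^i(M)$ and the outer terms have quotient $\Ext^i_R(\gr M,R)_{\geq\lambda}$. The last assertion holds because $F_kP_0$ maps onto $F_kM$.
\end{proof}

\subsection{}\label{bidual}
We apply this to $Z$ itself.

\begin{lemma}
The action map $A\to\End_B(W)$ is bijective, and $\Ext^i_B(W,W)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Interchange $S$ and $T$ in \ref{compare}, and take the $T$-module $L=Z_{\lambda,*}$, which corresponds to the $B$-module $W$. Here $\gr L=R(\lambda)_{\geq\lambda}$ agrees on $U$ with the free module $R(\lambda)$. For $i>0$ it follows that $\Ext^i_R(\gr L,R)$ is torsion. Hence so is $E^i(L)$, and $\Ext^i_B(W,W)=0$ by \eqref{unital}.

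It also follows that the multiplication map $\rho:R(-\lambda)\to\Hom_R(\gr L,R)$ is bijective on $U$, and hence in all degrees $\gg0$. The action of $S$ on $Z$ gives a filtered map $a:S_{*,\lambda}\to\Hom_T(L,Z)$, and $\rho$ is $\gr a$ followed by the injection \eqref{symbol}. Thus $\gr a$ is bijective in degrees $\gg0$. So is $a$, because both filtrations are good. Under \eqref{unital}, $a$ is obtained by applying $S_{*,\lambda}\otimes_A-$ to $A\to\End_B(W)$, so this last map is bijective.
\end{proof}

\section{The double Ext spectral sequence.}\label{sect-spectral}

\standing{Keep the assumptions and notation of Section~\ref{sect-dual}, and suppose that $X$ is Gorenstein of dimension $d$.}

\subsection{}\label{auslander}
A Gorenstein local ring is Cohen--Macaulay, and its injective dimension equals its dimension. Consequently, for a coherent sheaf $\mathcal F$ on the variety $X$, the sheaf $\SExt^i_X(\mathcal F,\OO_X)$ is supported in codimension at least $i$, and it is zero if $i$ is less than the codimension of $\Supp\mathcal F$; see \cite[1.2.10, 2.1.4 and 3.1.17]{BH}. For $\MM\in S\lqgr$, Proposition~\ref{compare} now gives
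\begin{equation}\label{bounds}
\chdim\EXT^i_S(\MM,\XX)\leq d-i,\qquad\quad \EXT^i_S(\MM,\XX)=0\ \text{ for }\ i<d-\chdim\MM.
\end{equation}
The same holds over $T$.

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The first statement of \eqref{bounds} gives $\chdim\NN\leq d-q$. Apply the second to $\NN$.
\end{proof}

The first statement also shows that $\Ext^{d+1}_A(-,W)$ and $\Ext^{d+1}_B(-,W)$ vanish on finitely generated modules. By Baer's criterion, $W$ has injective dimension at most $d$ over both $A$ and $B$. Thus, for $i>d$, the functors $\EXT^i(-,\XX)$ vanish on all of $S\lQGr$ and $T\lQGr$.

\subsection{}
The spectral sequence is now a statement about the unital rings $A$ and $B$.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Write $\MM=\Phi(N)$, and let $Q_\bullet\to N$ be a resolution by finitely generated free $A$-modules. Choose an exact sequence of $A\otimes B$-modules
\[
0\to W\to I^0\to\dots\to I^d\to0
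\]
with $I^0,\dots,I^{d-1}$ injective. These are injective over $B$, since $A\otimes B$ is free over $B$. By \ref{auslander}, $I^d$ is then injective over $B$ too. Consider the double complex of $A$-modules
\[
\Hom_B\bigl(\Hom_A(Q_q,W),\,I^p\bigr),\qquad 0\leq p\leq d,\quad q\geq0,
\]
with total degree $p-q$. Each total degree contains finitely many terms, so both of its spectral sequences converge.

Taking cohomology in $p$ gives $\Ext^p_B(\Hom_A(Q_q,W),W)$. By Lemma~\ref{bidual} this is zero for $p>0$, and evaluation identifies it with $Q_q$ for $p=0$. So the total cohomology is $N$, in degree $0$. Taking cohomology first in $q$ and then in $p$ gives $E_2^{p,q}=\Ext^p_B(\Ext^q_A(N,W),W)$. By \eqref{unital} and its analogue over $T$, applying $\Phi$ yields the required spectral sequence.
\end{proof}

\subsection{Remark.}
The filtration in \cite[Theorem~7.5(4)]{GS} is the filtration of the abutment $\MM$, whose factors are the $E_\infty^{p,p}$ for $0\leq p\leq d$. The differentials go from $E_r^{p,q}$ to $E_r^{p+r,q+r-1}$, so by part (2) those arriving on the diagonal are zero. Hence $E_\infty^{p,p}\subseteq E_2^{p,p}$, and the quotient is filtered by subquotients of the $E_2^{p+r,p+r-1}$ with $2\leq r\leq d-p$.

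\section{Equidimensionality.}\label{sect-equi}

\standing{In this section we assume only (H2). A finitely generated module over $R$ or $S$ is \emph{$e$-pure} if all its nonzero submodules have dimension $e$.}

\subsection{}\label{hull}
We begin with two commutative lemmas. The first supplies the finiteness on which the argument depends.

\begin{lemma}
A chain $G_0\subseteq G_1\subseteq\cdots$ of $e$-pure $R$-modules with $\dim G_{i+1}/G_i\leq e-2$ for all $i$ is eventually constant.
\end{lemma}

\begin{proof}
We may assume that $G_0\neq0$ and $e\geq2$. Let $I$ be the annihilator of $G_0$. For $x\in I$, the submodule $xG_i\subseteq G_i$ is a quotient of $G_i/G_0$, so it is zero by purity. Thus every $G_i$ is an $R/I$-module.

By Noether normalization, $R/I$ is finite over a polynomial subring $P$ in $e$ variables. Over $P$, each $G_i$ is torsion-free and agrees with $G_0$ at all primes of height at most one. So $G_i$ lies in $G_0\otimes_P\operatorname{Frac}P$, and every linear form $G_0\to P$ sends $G_i$ into $\bigcap_{\operatorname{ht}\mathfrak p=1}P_{\mathfrak p}=P$. The whole chain therefore lies in the noetherian $P$-module $\Hom_P(\Hom_P(G_0,P),P)$.
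\end{proof}

\subsection{}\label{homog}
The second lemma is standard when the filtration degree on $\gr S$ comes from a grading of $R$. Since (H2) does not require this, we check that it holds up to shifts.

\begin{lemma}
Let $M$ have a good filtration. The largest $R$-submodule of $\gr M$ of dimension less than $e$ is homogeneous for both the $\Lambda$-degree and the filtration degree.
\end{lemma}

\begin{proof}
This submodule consists of the elements killed by a power of $\prod\mathfrak p$, where $\mathfrak p$ runs over the associated primes of $\gr M$ with $\dim R/\mathfrak p<e$. The associated primes of a module graded by a torsion-free abelian group are homogeneous \cite[Chapter~IV, \S3.1]{Bk}. It is therefore enough to show that the two degrees together form such a grading.

For $0\neq x\in R_\alpha$, let $t_\mu(x)$ and $b_\mu(x)$ be the top and bottom filtration degrees of $x$ viewed in $\gr S_{\mu+\alpha,\mu}$. Fix $0\neq y\in R_\mu$. As $R$ is a domain, the equation $xy=yx$ in $\gr S_{\mu+\alpha,0}$ gives $t_\mu(x)+t_0(y)=t_\alpha(y)+t_0(x)$. So $t_\mu-t_0$ is a constant $c(\alpha,\mu)$ on $R_\alpha\smallsetminus\{0\}$. Similarly $b_\mu-b_0$ is constant, and the constants agree because $t_\mu-b_\mu$ and $t_0-b_0$ both have minimum $0$. Hence the ring $R=\bigoplus\gr S_{\alpha,0}$ and its module $\gr M$ are graded by the set $\Lambda\times\Z$ with the addition
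\[
(\alpha,j)+(\mu,k)=(\alpha+\mu,\ j+k+c(\alpha,\mu)).
\]
This addition is cancellative, and it is commutative and associative because $R$ is a commutative domain. Its group of differences is an extension of $\Z^n$ by $\Z$, and so is torsion-free.
\end{proof}

\subsection{}\label{pure}
The next proposition is the main step.

\begin{proposition}
An $e$-pure $S$-module $M$ has a good filtration for which $\gr M$ is $e$-pure.
\end{proposition}

\begin{proof}
Start with any good filtration $F^0$. Given a good filtration $F^i$, write $\gr^iM$ for its associated graded module. Let $N_i\subseteq\gr^iM$ be the largest submodule of dimension less than $e$, so that $G_i=\gr^iM/N_i$ is $e$-pure. By Lemma~\ref{homog},
\[
F^{i+1}_k=\{m\in F^i_{k+1}:\ m+F^i_k\in N_i\}
\]
is a filtration of $M$ with $F^i_k\subseteq F^{i+1}_k\subseteq F^i_{k+1}$ and $\bigoplus_kF^{i+1}_k/F^i_k=N_i$. Thus \eqref{swap} gives an exact sequence
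\[
0\to G_i\to\gr^{i+1}M\to N_i\to0,
\]
and $F^{i+1}$ is good. By purity $G_i\cap N_{i+1}=0$. We therefore have injections
\[
N_{i+1}\hookrightarrow N_i\qquad\text{and}\qquad G_i\hookrightarrow G_{i+1}
\]
with the same cokernel $D_i=\gr^{i+1}M/(G_i\oplus N_{i+1})$.

The lengths of the $N_i$ at the generic points of the $(e-1)$-dimensional components of $\Supp N_0$ are finite and non-increasing, so they are eventually constant. Hence $\dim D_i\leq e-2$ for large $i$. By Lemma~\ref{hull}, the chain $(G_i)$ stabilizes.

Now put $F_k=\bigcup_iF^i_k$. The natural map $\gr^iM\to\gr^{i+1}M$ is the composite $\gr^iM\twoheadrightarrow G_i\hookrightarrow\gr^{i+1}M$. So
\[
\gr_FM=\varinjlim\gr^iM=\bigcup_iG_i
\]
is finitely generated and $e$-pure, and the kernel of $\gr^0M\to\gr_FM$ is $N_0$.

It remains to show that $F$ is bounded below on each $M_\mu$. Consider the submodule $K=\bigcap_kF_kM$. The $F^0$-symbol of any element of $K$ maps to zero in $\gr_FM$, so $\gr^0K\subseteq N_0$. Then $\dim K<e$, and $K=0$ because $M$ is $e$-pure. Since $\gr_FM$ is finitely generated and $S$ is $\N$-filtered, for each $\mu$ we have $F_kM_\mu=F_{k-1}M_\mu$ for all $k\ll0$. For such $k$ it follows that $F_kM_\mu=K_\mu=0$.
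\end{proof}

\subsection{}\label{equi}
Finally we pass from $\Spec R$ to $X$. The following result applies in particular to irreducible objects, so it completes the proof of Theorem~\ref{main}.

\begin{theorem}
Let $\MM\in S\lqgr$, and suppose that $\chdim\NN=s$ for every nonzero subobject $\NN\subseteq\MM$. Then all irreducible components of $\Char\MM$ have dimension $s$.
\end{theorem}

\begin{proof}
Write $\MM=\pi M$, where $M$ has a good filtration. The largest torsion submodule of $\gr M$ is finitely generated, so it vanishes in degrees $\gg0$. After replacing $M$ by some $M_{\geq\mu}$, we may assume that it is zero. Every associated prime of $\gr M$ then lies in $U$.

Let $M'\subseteq M$ be a nonzero submodule. As $0\neq\gr M'\subseteq\gr M$, every component of $\Supp(\gr M')$ meets $U$. By \ref{cone}, $\pi M'\neq0$ and $\dim M'=\chdim\pi M'+n=s+n$. Thus $M$ is $(s+n)$-pure. By Proposition~\ref{pure}, all components of $\Supp(\gr M)$ have dimension $s+n$. By \ref{cone} again, all components of $\Char\MM$ have dimension $s$.
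\end{proof}

\end{document}
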